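\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Liouville theorems for ancient flows of generalized Newtonian fluids in $2D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that bounded ancient plane flows of shear thickening and shear thinning fluids with a positive, finite viscosity at rest are constant in space. This extends the theorem of Koch, Nadirashvili, Seregin and \v Sver\'ak to equations for which no maximum principle for the vorticity is available. It suffices that the velocity increments grow at most like $|x-y|^\alpha$ with $\alpha<1$, and this range is sharp. The result follows from a uniform decay estimate for the velocity gradient, whose exponent is optimal up to the endpoint.
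\end{abstract}

{\bf MR Subject Classification:}\ \ 76 A 05, 76 D 05, 35 B 53, 35 Q 35.

\section{Introduction}

This paper is about solutions $u:\R^2\times I\to\R^2$, $\pi:\R^2\times I\to\R$ of the system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_tu-\dv[T(\ep(u))]+u^k\partial_ku+D\pi=0,\\[1mm]
\dv u=0,
\end{array}
\right.
\end{equation}
which governs plane flows of an incompressible fluid with shear dependent viscosity. Here $I$ is an open time interval, $u$ is the velocity, $\pi$ is the pressure and $\ep(u)=\frac12(Du+(Du)^T)$ is the rate of strain. A solution is called \emph{ancient} if $I=(-\infty,0)$. Stationary flows, travelling waves and time periodic flows are examples.

The stress is given by
\begin{equation}\label{law}
T(\ep)=DH(\ep)=\mu(|\ep|)\ep,\qquad H(\ep)=h(|\ep|),\qquad \mu(s)=\frac{h'(s)}{s}.
\end{equation}
The fluid is shear thickening if the viscosity $\mu$ increases and shear thinning if it decreases. We need no monotonicity of $\mu$. Throughout the paper we assume that
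\[
h\in C^2([0,\infty)),\qquad h(0)=h'(0)=0,\qquad h''(0)>0,
\eqno(A1)
\]
and that there are $\lambda,\Lambda>0$ and exponents $0<p\le q<p+2$ such that
\[
\lambda(1+s)^{p-2}\le h''(s),\ \frac{h'(s)}{s}\le\Lambda(1+s)^{q-2}\qquad\text{for all }s>0.
\eqno(A2)
\]
These conditions hold for Newtonian fluids, for the Ladyzhenskaya model $h(s)=s^2+s^p$ with $p>2$, and for the Carreau model $h(s)=(1+s^2)^{p/2}-1$ with $p>1$. They also hold for the Prandtl--Eyring model $h(s)=s\ln(1+s)$ and for the potentials of linear growth admitted in \cite[Theorem 3]{FM}.

For the Navier--Stokes equations, Gilbarg and Weinberger \cite{GW} proved that stationary plane flows with finite Dirichlet integral are constant. Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} proved that bounded ancient plane flows have the form $u(x,t)=b(t)$. Both arguments rest on the maximum principle for the vorticity. Lei, Zhang and Zhao \cite{LZZ} allowed sublinear growth, provided that the vorticity tends to zero at spatial infinity.

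For non-constant viscosity, the Liouville theorems known to us concern stationary flows. Fuchs \cite{Fu} and Zhang \cite{Z1,Z2} treated shear thickening fluids, under boundedness, finite energy or integrability of $u$. The Prandtl--Eyring model is treated in \cite{FZ}, pure power laws in \cite{BFZ}, and potentials of linear growth in \cite{FM}. These papers replace the maximum principle by an energy estimate for $D^2u$, and they extend only the stationary case of \cite{KNSS}. For time dependent flows that estimate loses a factor equal to the length of the time interval, and it no longer closes. Our aim is to extend the ancient theorem itself.

By a \emph{solution} we mean a divergence free field with $u,Du\in L^\infty_{loc}(\R^2\times I)$ and $D^2u\in L^2_{loc}(\R^2\times I)$ such that
\[
\int_I\int_{\R^2}\big(u\cdot\partial_t\varphi-T(\ep(u)):\ep(\varphi)+u^ku^i\partial_k\varphi^i\big)\,dx\,dt=0
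\]
for all $\varphi\in C_0^\infty(\R^2\times I,\R^2)$ with $\dv\varphi=0$. Our growth condition is
\begin{equation}\label{inc}
|u(x,t)-u(y,t)|\le K(1+|x-y|)^\alpha\qquad\text{for all }x,y\in\R^2\text{ and a.e. }t\in I.
\end{equation}
Bounded solutions satisfy it with $\alpha=0$.

\begin{theorem}\label{t1}
Suppose that $h$ satisfies $(A1)$ and $(A2)$. Let $u$ be an ancient solution of \eqref{sys} which is bounded or, more generally, satisfies \eqref{inc} for some $\alpha\in[0,1)$. Then $u(x,t)=b(t)$ for some function $b$.
\end{theorem}

We deduce Theorem \ref{t1} from the following estimate. Its constant does not depend on the initial gradient.

\begin{theorem}\label{t2}
Suppose that $h$ satisfies $(A1)$ and $(A2)$. Let $u$ be a solution of \eqref{sys} on $I=(0,t_0)$, $1<t_0\le\infty$, which satisfies \eqref{inc} for some $\alpha\in[0,1)$. Then for every $0<\beta<\frac{1-\alpha}{2}$ there is a constant $C=C(h,K,\alpha,\beta)$ such that
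\[
\sup_{x_0\in\R^2}\|Du(\cdot,t)\|_{L^2(B_1(x_0))}\le Ct^{-\beta}\qquad\text{for a.e. }t\in(1,t_0).
\]
\end{theorem}

Theorem \ref{t1} fails for $\alpha=1$, and Theorem \ref{t2} fails for $\beta>\frac{1-\alpha}2$; see Remark \ref{sharp}. We also record two special cases.

\begin{corollary}\label{c3}
Suppose that $h$ satisfies $(A1)$ and $(A2)$.
\begin{itemize}
\item[\rm(i)] An entire stationary weak solution $u\in C^1(\R^2,\R^2)$ satisfying \eqref{inc} for some $\alpha\in[0,1)$ is a constant vector.
\item[\rm(ii)] An ancient solution with $Du\in L^\infty(-\infty,0;L^s(\R^2))$ for some $s\in(2,\infty)$ is constant in space.
\end{itemize}
\end{corollary}

We first comment on the hypotheses. The local regularity in our definition is qualitative, and no bound on $Du$ enters the estimates. It corresponds to the assumption $u\in C^1$ in the stationary papers; for regularity results in the time dependent case see \cite{KMS}. If $Du$ is bounded, $(A2)$ can be replaced by $h''>0$, since $h$ may then be changed for large arguments. For Newtonian fluids the case $\alpha>0$ can also be approached by using the maximum principle in a moving frame. The point here is that this principle is not needed.

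Two questions from \cite{BFZ} are not settled by our results. The first is whether bounded stationary flows are constant for the degenerate law $h(s)=s^p$, $p>2$, which violates $(A1)$. The second is the optimal exponent in the one-point condition $|u(x)|\le C(1+|x|)^\alpha$, which is weaker than \eqref{inc}. For stationary Navier--Stokes flows that condition is known to suffice when $\alpha<1/3$.

Next we describe the proof. Where the strain is small, the fluid is nearly Newtonian, and we show that the vorticity then obeys an $L^r$ estimate for very large $r$. The key is the inequality
\begin{equation}\label{key}
\int_{\R^2}|\zeta|^{r-2}|D\cR\zeta|^2dx\le C(r)\int_{\R^2}|\zeta|^{r-2}|D\zeta|^2dx,
\end{equation}
where $\cR$ is the singular integral that recovers the strain from the vorticity. The weight $|\zeta|^{r-2}$ need not be a Muckenhoupt weight. We derive \eqref{key} from an estimate of the type of Calder\'on's commutator theorem \cite{Ca}, using \cite{CLMS}.

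Where the strain is large, only the $L^2$ estimate is available. To combine the two estimates we write the vorticity as $\omega=\zeta+w$. The function $\zeta$ solves a nearly Newtonian linear equation, driven by large scale averages of $\omega$. These averages are small by \eqref{inc}, so $\zeta$ is small in $L^r$. The remainder $w$ decays exponentially in a weighted $L^2$ norm, up to an error of order $\|\zeta\|_{W^{1,r}}^r$, which is negligible for large $r$. The driving term is borrowed from the nudging method of data assimilation \cite{AOT}; see \cite{CGJP} for its use with the Ladyzhenskaya model. We also use frames that follow a mollified velocity, as in \cite{Va}.

Repeated indices are summed. We write $B_\ell(x_0)$ for discs, $B_\ell=B_\ell(0)$, and $f_B$ for the mean of $f$ over $B$. Further, $D^\perp=(-\partial_2,\partial_1)$ and $\curl F=\partial_1F^2-\partial_2F^1$. Integrals without a domain are taken over $\R^2$, and $\|\cdot\|_r$ is the norm of $L^r(\R^2)$. We fix an even mollifier $\rho\ge0$ in $C_0^\infty(B_1)$ and put $\rho_L(x)=L^{-2}\rho(x/L)$. We also fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The constant $C$ may change from line to line.

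Section 2 collects the auxiliary inequalities. Theorem \ref{t2} is proved in Section 3, and Theorem \ref{t1} and Corollary \ref{c3} are proved in Section 4.

\section{Auxiliary Results}

\subsection{The stress and the strain}

Let $S_0$ be the space of trace free symmetric $2\times2$ matrices, and put
\[
m(e)=(1+|e|)^{p-2},\qquad \bar q=\max\{q,2\}.
\]
Then $p\le\bar q<p+2$. The Hessian $D^2H(e)$ is a symmetric map of $S_0$ with eigenvalues $h''(|e|)$ and $h'(|e|)/|e|$. It is continuous in $e$, and $D^2H(0)=h''(0)\,\mathrm{Id}$. By $(A2)$, for $e,\sigma\in S_0$,
\begin{equation}\label{ell}
\begin{aligned}
\lambda\, m(e)|\sigma|^2&\le D^2H(e)\sigma:\sigma,\\
|D^2H(e)\sigma|^2&\le\Lambda(1+|e|)^{\bar q-2}\,D^2H(e)\sigma:\sigma.
\end{aligned}
\end{equation}
Every divergence free field $u$ satisfies
\begin{equation}\label{kin}
2\dv\ep(u)=D^\perp\curl u,\qquad |D^2u|\le C|D\ep(u)|.
\end{equation}
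For a scalar function $\zeta$ let $\cR\zeta=\ep(D^\perp\Delta^{-1}\zeta)$. This field takes values in $S_0$, and $2\dv\cR\zeta=D^\perp\zeta$. The entries of $\cR$ are second order Riesz transforms. Hence $\cR$ commutes with derivatives, is bounded on $L^r$ for $1<r<\infty$, and satisfies $\|\cR\zeta\|_{BMO}\le C\|\zeta\|_\infty$.

For an $S_0$-valued field $\sigma$ we have
\begin{equation}\label{CR}
\dv\sigma=(\partial_1\sigma_{11}+\partial_2\sigma_{12},\ \partial_1\sigma_{12}-\partial_2\sigma_{11}).
\end{equation}
So $\dv\sigma=0$ is the Cauchy--Riemann system $D\sigma_{12}=-D^\perp\sigma_{11}$.

\begin{lemma}\label{null}
Let $\Sigma,\sigma\in W^{1,2}_{loc}(\R^2,S_0)$, $A\in S_0$ and $\eta\in C^1_0(\R^2)$. Then
\[
\Big|\int\eta\,(2\dv\Sigma\cdot\dv\sigma-\partial_j\Sigma:\partial_j\sigma)\,dx\Big|\le C\int|D\eta||D\Sigma||\sigma-A|\,dx.
\]
\end{lemma}

\begin{proof}
By \eqref{CR}, the expression in parentheses equals
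\[
2\dv\big((\sigma-A)_{12}D^\perp\Sigma_{11}-(\sigma-A)_{11}D^\perp\Sigma_{12}\big).
\]
Now integrate by parts.
\end{proof}

\subsection{Two interpolation inequalities}

In this subsection $u\in W^{2,2}_{loc}\cap W^{1,\infty}_{loc}$ is a divergence free field on $\R^2$, and $e=\ep(u)$.

\begin{lemma}\label{int1}
Let $\eta\in C_0^1(B_\ell)$, $0\le\eta\le1$, and $l\ge p+2$. Then
\[
\int\eta^l(1+|Du|)^{p+2}dx\le C+C\int\eta^l\,m(e)(|De|-1)_+^2\,dx,
\]
where $C$ depends only on $p,l,\ell$ and on bounds for $|D\eta|$ and for $|u|$ on $B_\ell$.
\end{lemma}

\begin{proof}
Put $\langle e\rangle=(1+|e|^2)^{1/2}$ and $f=(|De|-1)_+$. Since $|e|^2=e:Du$, integration by parts gives
\[
\int\eta^l\langle e\rangle^p|e|^2dx\le C\int\big(\eta^l\langle e\rangle^pf+\eta^{l-1}\langle e\rangle^{p+1}\big)dx.
\]
We have $\langle e\rangle^pf\le C\langle e\rangle^{(p+2)/2}m(e)^{1/2}f$. As $l\ge p+2$, Young's inequality yields
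\[
\int\eta^l\langle e\rangle^{p+2}dx\le C+C\int\eta^lm(e)f^2dx.
\]
It remains to apply Korn's inequality in $L^{p+2}$ to $\eta^{l/(p+2)}u$.
\end{proof}

For $R\ge1$ we use the weight
\[
\phi(x)=\big(1+|x|^2/R^2\big)^{-3/2}.
\]
It satisfies $\phi(x+z)\le C(1+|z|/R)^3\phi(x)$. Hence for $f\ge0$ and $\ell\ge1$,
\begin{equation}\label{avg}
\frac1{C(\ell)}\int\phi f\,dx\le\int\phi(x_0)\int_{B_\ell(x_0)}f\,dx\,dx_0\le C(\ell)\int\phi f\,dx.
\end{equation}
The next lemma says that a field with sublinear increments can have a gradient above a fixed level only at the cost of dissipation.

\begin{lemma}\label{int2}
Suppose that $u$ satisfies \eqref{inc} with $\alpha<1$. Let $\delta\in(0,1)$ and
\[
G=\one_{\{|Du|>\delta\}}|Du|^{p+2}.
\]
There are $\kappa\in(0,1]$ and $C$, depending only on $\delta,K,\alpha,p$, such that
\[
\int\phi\,G\,dx\le C\int\phi\,m(e)(|De|-\kappa)_+^2\,dx.
\]
\end{lemma}

\begin{proof}
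By the divergence theorem and \eqref{inc}, we can fix $\ell\ge1$ such that $|(Du)_B|\le\delta/4$ for every disc $B$ of radius $\ell$. Put $f=(|De|-\kappa)_+$ and $I_Bf(x)=\int_B|x-y|^{-1}f(y)\,dy$. By \cite[Lemma 7.16]{GT} and \eqref{kin},
\[
|Du|\le\delta/4+C\kappa\ell+C\,I_Bf\qquad\text{on }B.
\]
Fix $\kappa\le1$ with $C\kappa\ell\le\delta/4$. Then $G\le C(I_Bf)^{p+2}$ on $B$.

Let $P=\int_{2B}m(e)f^2dx$. By \eqref{avg}, it suffices to show that $\int_BG\,dx\le CP$. Lemma \ref{int1}, applied to $u$ minus its value at the center of $B$, gives
\begin{equation}\label{loc}
\int_B(1+|Du|)^{p+2}dx\le C(1+P).
\end{equation}
This proves the claim if $P\ge1$.

Let $P<1$, and put $j=\min\{2,(p+2)/2\}$. Then $\|f\|_{L^j(B)}\le CP^{1/2}$. For $p\ge2$ this holds because $m\ge1$. For $p<2$ it follows from H\"older's inequality and \eqref{loc}, because $m(e)^{-j/(2-j)}=(1+|e|)^{p+2}$. Since $\frac1j-\frac1{p+2}<\frac12$, the operator $I_B$ is bounded from $L^j(B)$ to $L^{p+2}(B)$; see \cite[Lemma 7.12]{GT}. Therefore $\int_BG\,dx\le CP^{(p+2)/2}\le CP$.
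\end{proof}

\subsection{Weighted estimates of the strain by the vorticity}

\begin{lemma}\label{cz1}
Let $\sigma\in L^2_{loc}(\R^2,S_0)$ and $w\in L^2_{loc}(\R^2)$ satisfy $2\dv\sigma=D^\perp w$ and $\sup_{\ell\ge1}(|\sigma|^2)_{B_\ell}<\infty$. Then, with an absolute constant $C$,
\[
\int\phi\,\frac{|\sigma-\sigma_{B_R}|^2}{1+|x|^2/R^2}\,dx\le C\int\phi\,w^2dx.
\]
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Put $M^2=\int\phi w^2dx$, so that $(w^2)_{B_\ell}\le C\ell M^2$ for $\ell\ge1$. Let $\Theta(\ell)^2$ be the mean of $|\sigma-\sigma_{B_\ell}|^2$ over $B_\ell$.

For $\Gamma\ge2$, the field $\sigma-\cR(w\one_{B_{\Gamma\ell}})$ is divergence free in $B_{\Gamma\ell}$, hence harmonic there. The interior gradient estimate and the $L^2$ bound for $\cR$ give
\[
\Theta(\ell)\le C\Gamma^{-1}\Theta(\Gamma\ell)+C\Gamma^{3/2}\ell^{1/2}M.
\]
The number $\Theta^*=\sup_{\ell\ge1}\ell^{-1/2}\Theta(\ell)$ is finite, and $\Theta^*\le C\Gamma^{-1/2}\Theta^*+C\Gamma^{3/2}M$. For large $\Gamma$ this gives $\Theta^*\le CM$. Comparing the means over consecutive dyadic discs, we find
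\[
\int_{B_\ell}|\sigma-\sigma_{B_1}|^2dx\le C\ell^3M^2\qquad(\ell\ge1).
\]
The weight in the statement decays like $|x|^{-5}$, so the claim follows by summing over dyadic annuli.
\end{proof}

We now prove the key inequality. We use the following consequence of the theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS} and of the duality between the Hardy space and $BMO$ \cite{FS}. For Lipschitz functions $f,g$ with compact support and $v\in BMO(\R^2)$,
\begin{equation}\label{clms}
\Big|\int v\,Df\cdot D^\perp g\,dx\Big|\le C\|v\|_{BMO}\|Df\|_2\|Dg\|_2.
\end{equation}

\begin{lemma}\label{cz2}
Inequality \eqref{key} holds for all $r\in(2,\infty)$ and $\zeta\in W^{1,r}(\R^2)$.
\end{lemma}

\begin{proof}
Both sides are continuous on $W^{1,r}$, so we may assume $\zeta\in C_0^\infty$. For $s>0$ put
\[
b=\max\{-s,\min\{\zeta,s\}\},\qquad f=\min\{(|\zeta|/s-1)_+,1\},\qquad E=\cR b.
\]
Then $E\in W^{1,2}$, $\|E\|_{BMO}\le Cs$ and $fDb=0$. Hence $f\dv E=0$. By \eqref{CR}, this means that $fDE_{12}=-fD^\perp E_{11}$.

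Let $Y=fDE_{11}$. For $g\in C_0^\infty$, integration by parts gives
\begin{align*}
\int Y\cdot D^\perp g\,dx&=-\int E_{11}\,Df\cdot D^\perp g\,dx,\\
\int Y\cdot Dg\,dx&=-\int fDE_{12}\cdot D^\perp g\,dx=\int E_{12}\,Df\cdot D^\perp g\,dx.
\end{align*}
By \eqref{clms}, both are bounded by $Cs\|Df\|_2\|Dg\|_2$. The space $L^2(\R^2,\R^2)$ is the orthogonal sum of the closures of $\{Dg\}$ and $\{D^\perp g\}$. Therefore
\[
\|fDE\|_2^2=4\|Y\|_2^2\le Cs^2\|Df\|_2^2\le C\int_{\{|\zeta|>s\}}|D\zeta|^2dx.
\]
Since $f=1$ where $|\zeta|\ge2s$, we obtain
\[
\int_{\{|\zeta|\ge2s\}}|D\cR\zeta|^2dx\le2\|D\cR(\zeta-b)\|_2^2+2\|fDE\|_2^2\le C\int_{\{|\zeta|>s\}}|D\zeta|^2dx.
\]
Multiply by $s^{r-3}$ and integrate over $s\in(0,\infty)$.
\end{proof}

\subsection{The heat equation}

We need the classical $L^r$ theory in the following form; see \cite{Kr}.

\begin{lemma}\label{heat}
Let $1<r<\infty$, $\nu\ge1$, $Q=\R^2\times(1,t_*)$ and $F,F_0\in L^r(Q)$. The problem
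\[
\partial_tf-\Delta f+\nu f=\dv F+F_0,\qquad f(\cdot,1)=0,
\]
has a unique solution with $f,Df\in L^r(Q)$. It satisfies
\[
\sqrt\nu\,\|f\|_{L^r(Q)}+\|Df\|_{L^r(Q)}\le C(r)\big(\|F\|_{L^r(Q)}+\nu^{-1/2}\|F_0\|_{L^r(Q)}\big).
\]
\end{lemma}

\section{Proof of Theorem \ref{t2}}

Replacing $u$ by $\ell^{-1}u(\ell x,t)$ replaces $h$ by $\ell^{-2}h$, so we may assume that $h''(0)=2$. Put $e=\ep(u)$ and $\omega=\curl u$. Test fields of the form $D^\perp\psi$ give
\begin{equation}\label{vort}
\partial_t\omega+\dv(u\omega)=\curl\dv T(e).
\end{equation}
Locally in space and time we have $\omega\in L^2(W^{1,2})$ and $\partial_t\omega\in L^2(W^{-1,2})$. So $\omega$ is continuous in time with values in $L^2_{loc}$, and we may test \eqref{vort} with cut-off multiples of $\omega$. Estimates for $Du(\cdot,t)$ refer to those $t$ at which \eqref{inc} holds and $\curl u(\cdot,t)$ agrees with this continuous representative.

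The field $\rho*u$ is divergence free and, by \eqref{inc}, uniformly Lipschitz in $x$. Let $X(t,y)$ be its flow, with $X(1,y)=y$. Each map $X(t,\cdot)$ is a measure preserving diffeomorphism of $\R^2$. By \emph{passing to the frame of $y$} we mean replacing $u$ by
\[
u(x+X(t,y),t)-\partial_tX(t,y).
\]
This preserves \eqref{inc}, \eqref{vort} and the local regularity. In addition, the new field satisfies
\begin{equation}\label{size}
|u(x,t)|\le K(2+|x|)^\alpha.
\end{equation}

The proof uses three lemmas. The first is a uniformly local bound.

\begin{lemma}\label{L1}
For $1\le t<t_0$ and $y\in\R^2$,
\[
\int_{B_2(X(t,y))}\omega^2(x,t)\,dx+\int_{t-1/2}^t\int_{B_2(X(s,y))}|Du|^{p+2}dx\,ds\le C(h,K).
\]
Consequently $\sup_{x_0}\|Du(\cdot,t)\|_{L^2(B_1(x_0))}\le C(h,K)$ for a.e. $t\ge1$.
\end{lemma}

\begin{proof}
Pass to the frame of $y$. Let $\eta(x,s)$ be a cut-off function which equals $1$ on $B_2\times[t-\frac12,t]$ and vanishes for $|x|\ge3$ and for $s\le t-\frac34$. Put $W_0=D^2H(e)\partial_je:\partial_je$. We test \eqref{vort} with $\eta^l\omega$ and use \eqref{kin}, \eqref{size} and Lemma \ref{null} with $\Sigma=T(e)$, $\sigma=e$, $A=0$. Together with \eqref{ell}, this gives
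\begin{align*}
\frac12\frac d{ds}\int\eta^l\omega^2dx+\int\eta^lW_0\,dx&\le C\int\eta^{l-1}|Du|\big(|Du|+|D[T(e)]|\big)dx\\
&\le\frac12\int\eta^lW_0\,dx+C\int\eta^{l-2}(1+|Du|)^{\bar q}dx.
\end{align*}
Since $\bar q<p+2$, we can fix $l\ge p+2$ with $(l-2)(p+2)\ge l\bar q$. By Young's inequality and Lemma \ref{int1}, the last term is at most $\frac14\int\eta^lW_0\,dx+C$. Integration in time and another application of Lemma \ref{int1} give the first claim.

For the second claim, we use \eqref{inc} and the elementary inequality
\[
\int_{B_1(x_0)}|Du|^2dx\le C\int_{B_2(x_0)}\big(\omega^2+|u-u(x_0,t)|^2\big)dx. \qedhere
\]
\end{proof}

The second lemma solves a linear equation which is close to the Newtonian vorticity equation.

\begin{lemma}\label{L2}
For every $r\in(2,\infty)$ there are constants $\theta_0,c_0\in(0,1)$ and $C$, depending only on $r$ and $K$, with the following property. Let $u$ be divergence free and satisfy \eqref{inc} and \eqref{size} on $\R^2\times(1,t_*)$. Let $a(x,t)$ be a measurable field of linear maps, which send gradients of $S_0$-valued fields to $\R^2$ and have norm at most $\theta_0$. Let $L\ge1$, $0<\gamma\le c_0L^{-2}$ and $\sup_t\|g(t)\|_r\le k$. Then the problem
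\begin{equation}\label{zeta}
\begin{gathered}
\partial_t\zeta+\dv(u\zeta)-\Delta\zeta=\curl(a\,D\cR\zeta)+\gamma(g-\rho_L*\zeta),\\
\zeta(\cdot,1)=0,
\end{gathered}
\end{equation}
has a weak solution with
\begin{equation}\label{zest}
\sup_{1\le t\le t_*}\|\zeta(t)\|_r\le k,\qquad\int_1^{t_*}\|D\zeta(t)\|_r^r\,dt\le Ct_*k^r.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=D^\perp\psi$ with $\psi(0,t)=0$, and put $u_n=D^\perp(\chi(|x|/n)\psi)$. These fields are bounded and divergence free, and they equal $u$ on $B_n$. By \eqref{inc} and \eqref{size},
\begin{equation}\label{osc}
|u_n(x,t)-u_n(x',t)|\le CK\qquad\text{for }|x-x'|\le3.
\end{equation}
We solve \eqref{zeta} with $u_n$ in place of $u$ and prove \eqref{zest} uniformly in $n$. As the equation is linear, a weak limit then has the required properties.

For small $\theta_0$, a solution in $L^r(1,t_*;W^{1,r})$ exists by Lemma \ref{heat} and the contraction principle, applied to $e^{-\nu t}\zeta$ with $\nu$ large. Its time derivative lies in $L^r(1,t_*;W^{-1,r})$, so we may test with $|\zeta|^{r-2}\zeta$. Put $\mathcal D=\int|\zeta|^{r-2}|D\zeta|^2dx$. The convective term vanishes, and Lemma \ref{cz2} gives
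\begin{align*}
\frac1r\frac d{dt}\|\zeta\|_r^r+(r-1)\mathcal D+\gamma\|\zeta\|_r^r\le{}& C\theta_0\mathcal D+\gamma k\|\zeta\|_r^{r-1}\\
&+\gamma\int|\zeta|^{r-2}\zeta\,(\zeta-\rho_L*\zeta)\,dx.
\end{align*}
Let $v=|\zeta|^{r/2-1}\zeta$. For real numbers $s,s'$, the two quantities
\[
(|s|^{r-2}s-|s'|^{r-2}s')(s-s')\quad\text{and}\quad(|s|^{r/2-1}s-|s'|^{r/2-1}s')^2
\]
are comparable. Since $\rho$ is even, symmetrization bounds the last integral above by
\[
C\iint\rho_L(x-x')|v(x)-v(x')|^2dx\,dx'\le CL^2\|Dv\|_2^2\le CL^2\mathcal D.
\]
For small $\theta_0$ and $c_0$ the terms with $\mathcal D$ are absorbed. Young's inequality then gives $\frac d{dt}\|\zeta\|_r^r\le\gamma(k^r-\|\zeta\|_r^r)$, which proves the first estimate in \eqref{zest}.

For the second estimate, let $X_n(t,y)$ be the flow of $\rho*u_n$, and let a tilde denote evaluation at $(x+X_n(t,y),t)$. Then
\[
\partial_t\tilde\zeta-\Delta\tilde\zeta=\dv F+F_0,\qquad F_0=\gamma(g-\rho_L*\zeta)^{\sim}.
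\]
The drift in this frame is $\tilde u_n-\partial_tX_n$. By \eqref{osc}, we therefore have $|F|\le C|\tilde\zeta|+\theta_0|(D\cR\zeta)^{\sim}|$ on $B_2$. We apply Lemma \ref{heat} with $\nu=1$ to $\chi(|x|)\tilde\zeta$ and obtain
\[
\int_1^{t_*}\!\!\int_{B_1}|D\tilde\zeta|^rdx\,dt\le C\int_1^{t_*}\!\!\int_{B_2}\big(|\tilde\zeta|^r+|F_0|^r+\theta_0^r|(D\cR\zeta)^{\sim}|^r\big)dx\,dt.
\]
Now integrate over $y\in\R^2$. The flow preserves measure and $\cR$ is bounded on $L^r$, so
\[
\int_1^{t_*}\|D\zeta\|_r^r\,dt\le Ct_*k^r+C\theta_0^r\int_1^{t_*}\|D\zeta\|_r^r\,dt.
\]
The last term is absorbed if $\theta_0$ is small.
\end{proof}

We now fix the parameters. Choose $\vartheta\in(0,\frac12)$ with $\vartheta(1-\alpha)>\beta$. Put $d=2\bar q-2-p$, so that
\[
0\le\bar q-2\le d<p+2.
\]
Choose $r>2$ so large that
\begin{equation}\label{r}
\frac{dr}{r-2}\le p+2,\qquad \vartheta(1-\alpha)-\frac{24\vartheta}{(1-\alpha)r}\ge\beta,\qquad r\beta\ge1+2\beta.
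\end{equation}
Let $\theta_0$ and $c_0$ be given by Lemma \ref{L2}.

Next we split the stress. The map $N(\ep)=T(\ep)-2\ep$ is of class $C^1$, with $N(0)=0$ and $DN(0)=0$. For $\delta\in(0,\frac12)$ put
\[
N_0(\ep)=\chi(|\ep|/\delta)N(\ep),\qquad N_1=N-N_0,\qquad\theta=\sup|DN_0|.
\]
Then $\theta\to0$ as $\delta\to0$. We fix $\delta$ so that $2\theta\le\theta_0$ and so that $\theta$ is below a constant depending only on $h$, which is determined at \eqref{coer}. Note that
\begin{equation}\label{N}
|DN_0(e)|\le\theta\one_{\{|e|\le1\}},\qquad|DN_1(e)|\le C\one_{\{|e|>\delta\}}(1+|e|)^{\bar q-2}.
\end{equation}
Let $\kappa$ and $G$ be as in Lemma \ref{int2} for this $\delta$.

By Lemma \ref{L1}, it suffices to prove the theorem at large times $t_*$. Given $x_0$, pass to the frame of the point $y$ with $X(t_*,y)=x_0$. Thus \eqref{size} holds, and we must estimate $Du(\cdot,t_*)$ on $B_1$. Put
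\[
L=t_*^{\vartheta},\qquad R=L^{3/(1-\alpha)},\qquad\gamma=c_1L^{-2},
\]
where $c_1\in(0,c_0]$ will be chosen below. The constants $C$ do not depend on $c_1$, $t_*$ or $x_0$.

By \eqref{inc} we have $|\rho_L*\omega|\le CL^{\alpha-1}$. Hence, by \eqref{r}, the function $g=\one_{B_{R^4}}\,\rho_L*\omega$ satisfies
\[
\|g(t)\|_r\le CL^{\alpha-1}R^{8/r}\le Ct_*^{-\beta}=:k.
\]
We may assume that $k\le1$. Define $a$ by
\[
(a\,D\sigma)^i=\big(DN_0(e)\,\partial_j\sigma\big)_{ij}.
\]
It has norm at most $2\theta$, and $\dv N_0(e)=a\,De$. Let $\zeta$ be the solution of \eqref{zeta} given by Lemma \ref{L2}, and put
\[
E=\cR\zeta,\qquad w=\omega-\zeta,\qquad\sigma=e-E,\qquad A(t)=\sigma_{B_R}.
\]
Then $2\dv\sigma=D^\perp w$. The divergence theorem, \eqref{inc} and \eqref{zest} give
\begin{equation}\label{A}
|A|\le C(R^{\alpha-1}+k)\le Ct_*^{-\beta}.
\end{equation}
The third lemma shows that the remainder $w$ is small.

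\begin{lemma}\label{L3}
If $c_1$ is small enough and $t_*$ is large enough, both in terms of $h,K,\alpha,\beta$, then
\[
\int\phi\,w^2(x,t_*)\,dx\le Ct_*^{-2\beta}.
\]
\end{lemma}

\begin{proof}
We use the abbreviations
\begin{gather*}
W=D^2H(e)\partial_j\sigma:\partial_j\sigma,\qquad Z=|\zeta|+|E|+|DE|,\\
V=\one_{\{|e|>\delta\}}(1+|e|)^dZ^2,\qquad
\Phi(t)=\int\phi w^2dx,\qquad z(t)=\int Z^rdx.
\end{gather*}
By \eqref{zest} and \eqref{r},
\begin{equation}\label{z}
\int_1^{t_*}z(t)\,dt\le Ct_*k^r\le Ct_*^{-2\beta}.
\end{equation}
On $\{|e|>\delta\}$ we have $(1+|Du|)^{p+2}\le CG$. So the first condition in \eqref{r} and Young's inequality give, for every $\epsilon>0$,
\begin{equation}\label{V}
V\le\epsilon G+C(\epsilon)Z^r.
\end{equation}

We first check that the quantities to be absorbed are finite. Lemma \ref{L1} and \eqref{zest} show that $\Phi(t)\le CR^2$ on $[1,t_*]$, and that Lemma \ref{cz1} applies to $\sigma$ and $w$. By \eqref{size}, the flow $X$ of the present field $\rho*u$ satisfies $|\partial_tX|\le C(1+|X|)$. Hence $\phi(X(t,y))\le C(t_*)\phi(y)$ for $1\le t\le t_*$. Integrating the estimate of Lemma \ref{L1} against $\phi(y)\,dy$ and using \eqref{avg}, we see that
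\[
\int_1^{t_*}\int\phi\,G\,dx\,dt<\infty.
\]

\medskip
\noindent\emph{Step 1: two bounds by the dissipation.} We claim that, for a.e. $t$,
\begin{align}
\int\phi\,G\,dx&\le C_1\Big(\int\phi W\,dx+z\Big),\label{a}\\
\int\phi\,|w-\rho_L*w|^2dx&\le C_2L^2\Big(\int\phi W\,dx+z\Big).\label{b}
\end{align}
Since $e=\sigma+E$ and $p-2\le d$, we have
\[
m(e)(|De|-\kappa)_+^2\le2m(e)|D\sigma|^2+2m(e)(|DE|-\kappa)_+^2\le C(W+Z^r+V).
\]
So \eqref{a} follows from Lemma \ref{int2} and from \eqref{V} with a small $\epsilon$.

To prove \eqref{b}, we show that every disc $B$ of radius $2$ satisfies
\begin{equation}\label{P}
\int_B|w-w_B|^2dx\le C\int_B(W+G+Z^r)\,dx.
\end{equation}
If $\int_BG\,dx\ge1$, this follows from $w^2\le C(1+G+Z^r)$. If $\int_BG\,dx<1$, we use the Sobolev--Poincar\'e inequality together with $|Dw|\le C|D\sigma|$ and $m(e)^{-1}\le C(1+G)$:
\[
\int_B|w-w_B|^2dx\le C\Big(\int_B|D\sigma|\,dx\Big)^2\le C\int_BW\,dx\int_B\frac{dx}{m(e)}\le C\int_BW\,dx.
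\]
By \eqref{P}, \eqref{avg} and \eqref{a},
\[
\int\phi(x)|w(x+\xi)-w(x)|^2dx\le C\Big(\int\phi W\,dx+z\Big)\qquad\text{for }|\xi|\le1.
\]
A translation of length at most $L$ is a sum of $\lceil L\rceil$ such translations. Since $L\le R$, the corresponding translates of $\phi$ are comparable. The triangle inequality and averaging against $\rho_L$ now give \eqref{b}.

\medskip
\noindent\emph{Step 2: the energy inequality for $w$.} Put
\[
\Sigma=2\sigma+N_1(e),\qquad J=\dv\Sigma+a\,D\sigma,\qquad g'=\rho_L*\omega-g.
\]
We have $T(e)=2e+N_0(e)+N_1(e)$ and $\Delta\zeta=2\curl\dv E$. Subtracting \eqref{zeta} from \eqref{vort} therefore gives
\begin{equation}\label{w}
\partial_tw+\dv(uw)=\curl J-\gamma\rho_L*w+\gamma g'.
\end{equation}
Here $J\in L^2_{loc}$. The function $g'$ is bounded and vanishes on $B_{R^4}$, so $\int\phi|g'|^2dx\le C/R$.

By the chain rule,
\[
\partial_j\Sigma=D^2H(e)\partial_j\sigma-DN_0(e)\partial_j\sigma+DN_1(e)\partial_jE.
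\]
By \eqref{ell}, \eqref{N} and the definition of $d$,
\[
|DN_1(e)||DE||D\sigma|\le\tfrac18W+CV.
\]
The terms containing $DN_0$ or $a$ vanish unless $|e|\le1$, and on that set $|D\sigma|^2\le C(h)W$. Thus
\begin{equation}\label{coer}
\partial_j\Sigma:\partial_j\sigma+(a\,D\sigma)\cdot D^\perp w\ge\big(\tfrac78-C(h)\theta\big)W-CV\ge\tfrac34W-CV,
\end{equation}
by the choice of $\theta$. Using \eqref{ell}, \eqref{N} and $\bar q-2\le d$, we also have
\begin{equation}\label{J}
|D\Sigma|+|J|\le C(1+|e|)^{(\bar q-2)/2}(W+V)^{1/2}.
\end{equation}

For $n\ge R$ let $\phi_n=\phi\,\chi(|x|/n)^2$ and $\Phi_n=\int\phi_nw^2dx$. Then
\[
|D\phi_n|\le\frac{C(\phi\phi_n)^{1/2}}{R+|x|},\qquad|u||D\phi_n|\le CR^{\alpha-1}\phi.
\]
We test \eqref{w} with $\phi_nw$. Using $D^\perp w=2\dv\sigma$, Lemma \ref{null} and \eqref{coer}, we obtain
\begin{equation}\label{en}
\begin{aligned}
\tfrac12\Phi_n'+\tfrac34\int\phi_nW\,dx+\gamma\Phi_n\le{}& CR^{\alpha-1}\Phi+C\int\phi V\,dx\\
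&+C\int|D\phi_n|(|D\Sigma|+|J|)(|w|+|\sigma-A|)\,dx\\
&+\gamma\int\phi_nw\,(w-\rho_L*w+g')\,dx.
\end{aligned}
\end{equation}
By \eqref{J}, the term in the second line is at most
\[
\tfrac14\int\phi_n(W+V)\,dx+\frac C{R^2}\int\phi\,(1+|e|)^{\bar q-2}\,\frac{w^2+|\sigma-A|^2}{1+|x|^2/R^2}\,dx.
\]
The part of the last integral over $\{|e|\le\delta\}$ is at most $C\Phi$, by Lemma \ref{cz1}. On $\{|e|>\delta\}$, \eqref{A} gives $w^2+|\sigma-A|^2\le C(1+|Du|^2+Z^2)$. Since $\bar q\le p+2$, the integrand there is at most $C\phi(G+V)$. The term in the third line of \eqref{en} is at most
\[
\tfrac\gamma4\Phi+2\gamma\int\phi|w-\rho_L*w|^2dx+C\gamma/R.
\]
Collecting these bounds and using \eqref{V}, we arrive at
\begin{equation}\label{en2}
\Phi_n'+\int\phi_nW\,dx+2\gamma\Phi_n\le\Psi,
\end{equation}
where, for any $\epsilon>0$,
\begin{align*}
\Psi={}&\big(\tfrac\gamma2+CR^{\alpha-1}\big)\Phi+(\epsilon+CR^{-2})\int\phi\,G\,dx\\
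&+4\gamma\int\phi|w-\rho_L*w|^2dx+C(\epsilon)z+C\gamma/R.
\end{align*}
The function $\Psi$ is integrable on $(1,t_*)$ and does not depend on $n$.

\medskip
\noindent\emph{Step 3: absorption.} Multiply \eqref{en2} by $e^{\gamma t}$, integrate over $(1,t_*)$ and let $n\to\infty$. This gives
\begin{equation}\label{en3}
e^{\gamma t_*}\Phi(t_*)+\int_1^{t_*}e^{\gamma t}\Big(\int\phi W\,dx+\gamma\Phi\Big)dt\le e^\gamma\Phi(1)+\int_1^{t_*}e^{\gamma t}\Psi\,dt.
\end{equation}
In particular, the left side is finite.

Fix $\epsilon$ and $c_1\le c_0$ with $\epsilon C_1\le\frac14$ and $4c_1C_2\le\frac14$. Since $R^{\alpha-1}=L^{-3}$, for large $t_*$ we have $CR^{\alpha-1}\le\gamma/2$ and $CR^{-2}C_1\le\frac14$. Then \eqref{a} and \eqref{b} give
\[
\Psi\le\int\phi W\,dx+\gamma\Phi+Cz+C\gamma/R.
\]
The first two terms are absorbed in \eqref{en3}. By \eqref{z} and $\Phi(1)\le CR^2$,
\[
\Phi(t_*)\le CR^2e^{-\gamma(t_*-1)}+Ct_*^{-2\beta}+C/R.
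\]
Here $R$ is a fixed power of $t_*$, with $R\ge t_*^{3\vartheta}\ge t_*^{2\beta}$. Moreover $\gamma t_*=c_1t_*^{1-2\vartheta}$ with $\vartheta<\frac12$. So for large $t_*$ all three terms are at most $Ct_*^{-2\beta}$.
\end{proof}

We can now finish the proof of Theorem \ref{t2}. At time $t_*$ we have
\[
\omega=w+\zeta,\qquad e=(\sigma-A)+A+\cR\zeta.
\]
By Lemma \ref{L3} and Lemma \ref{cz1}, the norms of $w$ and $\sigma-A$ in $L^2(B_1)$ are at most $Ct_*^{-\beta}$. The same bound holds for $A$ by \eqref{A}, and for $\zeta$ and $\cR\zeta$ by \eqref{zest}. Since $|Du|\le|e|+|\omega|$, we conclude that
\[
\|Du(\cdot,t_*)\|_{L^2(B_1)}\le Ct_*^{-\beta}.
\]
In the original frame, this is the required estimate on $B_1(x_0)$. \qed

\section{Proof of Theorem \ref{t1}}

Fix $0<\beta<\frac{1-\alpha}2$. For each integer $n\ge2$, the field $u(x,t-n)$ is a solution on $(0,n)$ and satisfies \eqref{inc} with the same $K$ and $\alpha$. By Theorem \ref{t2}, for a.e. $t<0$ and all $n>1-t$,
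\[
\sup_{x_0}\|Du(\cdot,t)\|_{L^2(B_1(x_0))}\le C(t+n)^{-\beta},
\]
where $C$ does not depend on $n$. Letting $n\to\infty$ gives $Du=0$, so $u$ depends on $t$ only. \qed

\begin{proof}[Proof of Corollary \ref{c3}]
A stationary weak solution of class $C^1$ belongs to $W^{2,2}_{loc}$, by difference quotients and the local uniform ellipticity of $D^2H$; see \cite[Section 3]{Z2} and \cite{FM}. It is therefore an ancient solution in our sense, and (i) follows from Theorem \ref{t1}. In (ii), Morrey's inequality gives \eqref{inc} with $\alpha=1-2/s$.
\end{proof}

\begin{remark}\label{sharp}
Let $M$ be any trace free matrix. The field $u(x)=Mx$ is a stationary solution for every $h$, because its stress is constant and $u^k\partial_ku=-(\det M)x$ is a gradient. So Theorem \ref{t1} fails for $\alpha=1$.

For a Newtonian fluid, let $u=(f(x_2,t),0)$, where $f$ solves the heat equation with initial value $\operatorname{sgn}(x_2)|x_2|^\alpha$. This solution satisfies \eqref{inc} on $(0,\infty)$. Its gradient is
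\[
\partial_2f=t^{-(1-\alpha)/2}F(x_2/\sqrt t),
\]
with a smooth profile $F$ such that $F(0)>0$. So Theorem \ref{t2} fails for $\beta>\frac{1-\alpha}2$. We do not know whether it holds at the endpoint for all $h$ satisfying $(A1)$ and $(A2)$.
\end{remark}

\end{document}
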